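\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tint}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\paths}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
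\newcommand{\cT}{\mathcal T}
\newcommand{\BF}{D_{\paths}^{(1)}(X)}
\newcommand{\Aone}{A^{(1)}}

\begin{document}

\title{Non-natural uniform algebras on compact plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46J10; Secondary 32E20, 30H50, 46J15}

\begin{abstract}
We construct a compact plane set $X$ and a uniform algebra between $R(X)$ and $A(X)$ whose character space is larger than $X$. This answers a question of Dales and Feinstein. For nowhere dense $X$, such an algebra exists if and only if $X$ has non-empty fine interior.

These facts come from a theorem about an arbitrary natural uniform algebra $A$ on a compact space $X$: all the uniform algebras on $X$ that contain $A$ are natural if and only if the only Jensen measures for $A$ are the point masses. It also follows that a polynomially convex, compact subset of $\C^d$ is $B$-regular if and only if the graph of every continuous function on it is polynomially convex. The same is true for rational convexity, and for the existence of a base of Stein neighbourhoods.

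Finally, we prove that the Banach function algebras $\BF$ and $\Aone(X)$ of differentiable functions are always natural, although $\Aone(X)$ need not be contained in $R(X)$. This settles two further problems of Dales and Feinstein.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
All the compact spaces below are Hausdorff and non-empty, and those contained in $\C$ are called \emph{compact plane sets}. A uniform algebra on a compact space $X$ is \emph{natural} when it has no characters other than the evaluations at the points of $X$.

For a compact plane set $X$, the classical uniform algebras $R(X)$ and $A(X)$ are both natural, the second by a theorem of Arens \cite{Arens}. Dales and Feinstein \cite[\S2]{DF} raised the question whether every uniform algebra that lies between these two is natural, and pointed out that a positive answer would dispose of some of their other problems. We shall show that the answer is negative.

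The question is a special case of a problem from the 1960s; see \cite{Bjork,Wilken}. Given a natural uniform algebra $A$ on a compact space $X$, when are all the uniform algebras on $X$ that contain $A$ natural? Bj\"ork \cite{Bjork} proved that they are if $A$ is normal, or if each point of $X$ has a base of neighbourhoods whose boundaries lie in the Choquet boundary. The case where all points are peak points is recalled in \cite[\S1]{Izzo}. It is also well known, and easy to see, that it is enough for all the Jensen measures for $A$ to be point masses; this is strictly weaker than normality \cite{Feinstein}. In the opposite direction, analytic discs in $X$ lead to simple counter-examples: one may adjoin the function $z\mapsto 1-|z|^2$ to the disc algebra. A nowhere dense plane set contains no such discs.

Our main result, Theorem \ref{main}, solves the general problem: \emph{the condition on Jensen measures is necessary as well as sufficient}. Whenever $A$ has a non-trivial Jensen measure, naturality is destroyed by adjoining a single function of the form
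\[
f=\sum_{n=0}^\infty (\ii/2)^n\cos(\lambda_n t)\,,
\]
where $t$ is a continuous, real-valued function on $X$ and $(\lambda_n)$ increases rapidly. For the proof, we surround the graph of the $n$th partial sum, over a suitable closed subset of $X$, by a tube whose width is about $2^{-n}$, and show that each tube lies in a hull of the next. The Jensen measures supply a maximum principle which takes the place of analytic discs.

We shall deduce in Theorem \ref{graphs} a characterization of Sibony's $B$-regular sets by the convexity of the graphs over them. We shall then see, in Corollary \ref{nowhere-dense}, that a nowhere dense, compact plane set $X$ carries a non-natural algebra between $R(X)$ and $A(X)$ exactly when $X$ has fine interior points. For sets with interior, Theorem \ref{plane} gives a corresponding criterion for the intermediate algebras that are stable under difference quotients.

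The problems on differentiable functions which motivated the question in \cite{DF} therefore need a separate argument. We shall supply one, based on the Beurling transform, and so answer Questions (4) and (5) of \cite[\S11]{DF}.

\section{Preliminary concepts and results}
\noindent
Our general references are \cite{Gamelin} for uniform algebras and \cite{GamelinJ} for Jensen measures; the notation is mostly that of \cite{DF}.

Let $X$ be a compact space. We write $|f|_E$ for the supremum of $|f|$ over a set $E$, with $|f|_\emptyset=0$, and $\gr f\subseteq X\times\C$ for the graph of $f\in C(X)$. The real-valued functions in $C(X)$ form the space $C_\R(X)$. Measures are regular Borel measures, the space $M(X)$ of complex measures has the weak-$*$ topology, and $\delta_x$ is the point mass at $x$.

Let $A$ be a uniform algebra on $X$. Its character space is $\Phi_A$, its Shilov boundary is $\Gamma(A)$, and the Gelfand transform of $a\in A$ is $\widehat a$. We regard $X$ as a subset of $\Phi_A$. The uniform algebra generated by $A$ and a function $f\in C(X)$ is $[A,f]$.

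\begin{definition}
A \emph{Jensen measure} for $\varphi\in\Phi_A$ is a probability measure $\mu$ on $X$ such that
\[
\log|\varphi(a)|\le\int\log|a|\dd\mu\quad(a\in A)\,.
\]
For $x\in X$, the set of Jensen measures for $x$ is $J_x$, and the members of $J_x\setminus\{\delta_x\}$ are \emph{non-trivial}. We set $U(A)=\{x\in X:J_x\neq\{\delta_x\}\}$.
\end{definition}

A Jensen measure for $\varphi$ satisfies $\varphi(a)=\int a\dd\mu$ for $a\in A$. The next two results are due to Bishop and to Rossi, respectively; see \cite[\S II.2 and \S III.8]{Gamelin}.

\begin{proposition}\label{Bishop}
Let $\varphi\in\Phi_A$, and let $E$ be a closed subset of $X$ such that $|\varphi(a)|\le|a|_E$ for all $a\in A$. Then $\varphi$ has a Jensen measure supported on $E$.\qed
\end{proposition}

\begin{proposition}\label{Rossi}
Let $V$ be an open subset of $\Phi_A$ that is disjoint from $\Gamma(A)$. Then $|\widehat a|_V\le|\widehat a|_{\partial V}$ for all $a\in A$.\qed
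\end{proposition}

We shall use Rossi's theorem in the following form. Statements of this kind go back to Rickart; see \cite{Rickart}.

\begin{lemma}\label{local}
Let $B$ be a uniform algebra, let $L'$ be a closed subset of a compact space $L$, let $\theta:L\to\Phi_B$ be continuous, and let $F\in C(L)$. Suppose that each point of $L\setminus L'$ has an open neighbourhood which $\theta$ maps homeomorphically onto an open subset of $\Phi_B\setminus\Gamma(B)$, and on which $F$ is a uniform limit of functions $\widehat b\circ\theta$ with $b\in B$. Then $|F|_L=|F|_{L'}$.
\end{lemma}

\begin{proof}
If not, we may arrange that $|F|_{L'}<|F|_L=1$ and that $S=F^{-1}(\{1\})$ is non-empty. Choose $q\in S$ such that $\theta(q)$ is in the Choquet boundary of the closure of $\widehat B|_{\theta(S)}$. Take a neighbourhood of $q$ as in the hypothesis, and an open set $V\ni q$ whose closure lies inside it. Since $\theta(q)\notin\theta(S\cap\partial V)$, there exists $b\in B$ with
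\[
|\widehat b\circ\theta|_{S\cap\partial V}<1<|\widehat b(\theta(q))|\,.
\]
For large $k\in\N$, the function $G=(\widehat b\circ\theta)((1+F)/2)^k$ satisfies $|G|_{\partial V}\le1<|G(q)|$. However, $G$ is a uniform limit on $\overline V$ of members of $\widehat B\circ\theta$, and $\theta(\partial V)$ is the boundary of $\theta(V)$. This contradicts Proposition \ref{Rossi}.
\end{proof}

We denote by $A[w]$ the algebra of functions on $X\times\C$ of the form
\[
p(x,w)=\sum_{k=0}^m a_k(x)w^k\quad(a_0,\dots,a_m\in A)\,.
\]

\begin{definition}
Let $D$ be an open subset of $X\times\C$. Then $O_A(D)$ consists of the functions on $D$ which, on some neighbourhood of each point, are uniform limits of members of $A[w]$. The set $D$ is \emph{$A$-pseudoconvex} if
\[
\widehat T_D=\{q\in D:|F(q)|\le|F|_T\ \,(F\in O_A(D))\}
\]
is compact for each compact subset $T$ of $D$.
\end{definition}

For example, let $p\in A[w]$, and let $D$ be the set where $p\neq0$. Then $w$ and $1/p$ belong to $O_A(D)$, and so $D$ is $A$-pseudoconvex.

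We now turn to a compact plane set $X$. The coordinate functional is $Z$. The rational functions with poles off $X$ form an algebra $R_0(X)$, whose uniform closure is $R(X)$, and $A(X)$ consists of the functions in $C(X)$ that are analytic on $\Tint X$. A point $x\in X$ is in the \emph{fine interior} of $X$ if $\C\setminus X$ is thin at $x$. This means that either $x\in\Tint X$ or there is a function $v$, subharmonic near $x$, with
\[
\limsup_{z\to x,\ z\notin X}v(z)<v(x)\,.
\]
For clause (i) below, see \cite[Chapter 3]{GamelinJ} and \cite{GL}. Clause (ii) is a standard consequence of Wiener's criterion \cite[\S5.4]{Ransford}.

\begin{proposition}\label{fine}
Let $X$ be a compact plane set.
\begin{enumerate}
\item[(i)] The set $U(R(X))$ is the fine interior of $X$.
\item[(ii)] Let $x$ be in the fine interior of $X$, and let $\delta>0$. Then the set of $r\in[0,\delta]$ such that $\{z:|z-x|=r\}\subseteq X$ has positive Lebesgue measure.\qed
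\end{enumerate}
\end{proposition}

\section{Log-envelope functions}
\noindent
In this section and the next, $A$ is a natural uniform algebra on a compact space $X$.

\begin{definition}
A bounded function $u:X\to\R$ is a \emph{log-envelope function} if it is the pointwise supremum of a family of functions $k^{-1}\log|a|$, where $k\in\N$ and $a\in A$. For a bounded, lower semicontinuous function $\psi:X\to\R$, we denote by $\check\psi$ the supremum of all the functions $k^{-1}\log|a|$ that are bounded above by $\psi$.
\end{definition}

Thus $\check\psi$ is the largest log-envelope function below $\psi$, and $\inf\psi\le\check\psi\le\psi$. The class of log-envelope functions is closed under bounded suprema and under multiplication by positive integers. Each log-envelope function $u$ is lower semicontinuous, and
\begin{equation}\label{submean}
u(x)\le\int u\dd\mu\quad(x\in X,\ \mu\in J_x)\,.
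\end{equation}

These notions, and the following description of the hull of a Hartogs set, belong to the theory developed in \cite{GamelinJ,GS}. We include the short proof.

\begin{lemma}\label{Hartogs}
Let $\psi:X\to\R$ be bounded and lower semicontinuous, and let $B$ be the closure of $A[w]$ on the compact set $K=\{(x,w):|w|\le\e^{-\psi(x)}\}$. Then $\Phi_B$ may be identified with
\[
\widehat K=\{(x,w):|w|\le\e^{-\check\psi(x)}\}\,.
\]
\end{lemma}

\begin{proof}
Since $A$ is natural, $\Phi_B$ is the set of $(x,w)\in X\times\C$ such that $|p(x,w)|\le|p|_K$ for all $p\in A[w]$. If $k^{-1}\log|a|\le\psi$, then $|aw^k|_K\le1$. Hence $\Phi_B\subseteq\widehat K$.

Suppose that $|w|<\e^{-\check\psi(x)}$, and take $p=\sum a_kw^k$ with $|p|_K\le1$. Cauchy's estimates give $|a_k|\le\e^{k\psi}$, and so $|a_k|\le\e^{k\check\psi}$, for each $k\ge0$. Thus
\[
|p(x,w)|\le\bigl(1-|w|\e^{\check\psi(x)}\bigr)^{-1}\,.
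\]
The same bound holds for all powers of $p$, and so $|p(x,w)|\le1$. Therefore $(x,w)\in\Phi_B$. As $\Phi_B$ is closed, it is equal to $\widehat K$.
\end{proof}

Our next result is a version of Oka's continuity principle (compare \cite{Stolzenberg}), in which the usual analytic varieties are replaced by the sets $\{(x,\zeta):\re\zeta\ge\check\psi(x)+d\}$.

\begin{proposition}\label{continuity}
Let $\psi:X\to\R$ be bounded and lower semicontinuous. Let $\Sigma_0\subseteq\Sigma\subseteq X\times\C$, where $\Sigma$ is compact, $\Sigma_0$ is open in $X\times\C$, and $\re\zeta<\psi(x)$ for all $(x,\zeta)\in\Sigma_0$. Set
\[
L=\{(x,\zeta)\in\Sigma:\re\zeta\ge\check\psi(x)\}\,,\quad L'=L\setminus\Sigma_0\,.
\]
Let $H(x,\zeta)=(x,g(\zeta))$, where $g$ is analytic near the projection of $\Sigma$ to $\C$. Then every $A$-pseudoconvex set that contains $H(L')$ also contains $H(L)$.
\end{proposition}

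\begin{proof}
Let $D\supseteq H(L')$ be $A$-pseudoconvex, and assume that the compact set $Y=L\setminus H^{-1}(D)$ is non-empty. Note that $Y\subseteq\Sigma_0$. The upper semicontinuous function $\re\zeta-\check\psi(x)$ attains its maximum $c\ge0$ on $Y$, say at $(x_1,\zeta_1)$. For $d>c$, set
\[
L_d=\{(x,\zeta)\in\Sigma:\re\zeta\ge\check\psi(x)+d\}\,,\quad q_d=(x_1,\zeta_1+d-c)\,.
\]
Then $H(L_d)\subseteq D$, and $q_d\in L_d$ when $d$ is close to $c$. Fix such a $d$.

Take $B$, $K$, and $\widehat K$ as in Lemma \ref{Hartogs}, and set $\theta(x,\zeta)=(x,\e^{d-\zeta})$. This map is a local homeomorphism of $X\times\C$ into itself, $L_d=\Sigma\cap\theta^{-1}(\widehat K)$, and $\theta(\Sigma_0)\cap K=\emptyset$. Hence each point of $L_d\cap\Sigma_0$ has a neighbourhood in $L_d$ that is mapped homeomorphically onto an open subset of $\Phi_B\setminus\Gamma(B)$. Locally, $g(\zeta)$ is a uniform limit of polynomials in $\e^{d-\zeta}$. Thus, for each $F\in O_A(D)$, Lemma \ref{local} applies to the function $F\circ H$ on $L_d$ and the closed subset $L_d\setminus\Sigma_0$ of $L'$. It gives
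\[
|F(H(q_d))|\le|F|_{H(L')}\,.
\]
So $H(q_d)$ belongs to $\widehat T_D$, where $T=H(L')$, and this is a compact subset of $D$ that does not depend on $d$. On letting $d\to c$, we obtain $H(x_1,\zeta_1)\in D$, a contradiction.
\end{proof}

\section{Chains of Jensen measures}
\noindent
We shall show that one non-trivial Jensen measure gives rise to an infinite chain of them, along which a single real-valued function changes at every step.

\begin{lemma}\label{step}
Let $\psi\in C_\R(X)$, set $\tau=\psi-\check\psi$, and suppose that $0<c\le\tau(x)$. Then there exists $\mu\in J_x$, supported on the closed set $\{\tau\ge c\}$, such that
\[
\int\psi\dd\mu\le\check\psi(x)+c\,.
\]
In particular, $\{\tau>0\}\subseteq U(A)$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{Hartogs}, set
\[
L=\{(y,w)\in\widehat K:|w|\ge\e^{c-\psi(y)}\}\,,\quad L'=\{(y,w)\in\widehat K:|w|=\e^{c-\psi(y)}\}\,.
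\]
Then $L\setminus L'$ is open in $\widehat K$ and disjoint from $K$. By Lemma \ref{local}, $|p|_L=|p|_{L'}$ for all $p\in A[w]$. By Proposition \ref{Bishop}, the point $(x,\e^{-\check\psi(x)})$ of $L$ has a Jensen measure on $L'$ with respect to the closure of $A[w]$ on $L$. Let $\mu$ be the projection of this measure to $X$. Then $\mu\in J_x$, and $\mu$ is supported on $\{\tau\ge c\}$. Jensen's inequality for the function $w$ reads $-\check\psi(x)\le\int(c-\psi)\dd\mu$, as required.

If we take $c<\tau(x)$, then $\int\psi\dd\mu<\psi(x)$, and so $\mu\neq\delta_x$.
\end{proof}

The set $\cJ=\{(x,\mu):x\in X,\ \mu\in J_x\}$ is compact in $X\times M(X)$. Each probability measure $\Pi$ on $\cJ$ determines a probability measure $\sigma$ on $X\times X$ by the formula
\begin{equation}\label{coupling}
\int k\dd\sigma=\int_{\cJ}\left(\int_X k(x,y)\dd\mu(y)\right)\dd\Pi(x,\mu)\quad(k\in C(X\times X))\,.
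\end{equation}
We call such a measure $\sigma$ a \emph{Jensen coupling}. Since the measures are regular, \eqref{coupling} remains true for bounded, lower semicontinuous $k$.

For the rest of this section, we fix a point $x_0\in U(A)$ and a closed linear subspace $\cT$ of $C_\R(X)$ that separates the points of $U(A)$.

\begin{lemma}\label{chain}
There are probability measures $\nu_n$ on $X$, Jensen couplings $\sigma_n$ $(n\ge0)$, and a function $t\in\cT$ such that $\nu_0=\delta_{x_0}$, the first and second marginals of $\sigma_n$ are $\nu_n$ and $\nu_{n+1}$, and
\[
\sigma_n(\{(x,y):t(x)=t(y)\})=0\quad(n\ge0)\,.
\]
\end{lemma}

\begin{proof}
Take $\mu\in J_{x_0}\setminus\{\delta_{x_0}\}$, and choose $\psi\in C_\R(X)$ with $\int\psi\dd\mu<\psi(x_0)$. Set $\tau=\psi-\check\psi$. By \eqref{submean}, $\tau(x_0)>0$. For $n\ge0$, set $c_n=2^{-n}\tau(x_0)$ and $X_n=\{\tau\ge c_n\}$. Let $\cJ_n$ be the compact set of pairs $(x,\mu)\in\cJ$ such that
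\[
x\in X_n\,,\quad\mu(X_{n+1})=1\,,\quad\int\psi\dd\mu-c_{n+1}\le\psi(x)-c_n\,.
\]
By Lemma \ref{step}, with $c=c_{n+1}$, the projection $\cJ_n\to X_n$ is surjective. Hence every probability measure on $X_n$ is the image of a probability measure on $\cJ_n$.

Start with $\nu_0=\delta_{x_0}$. Given $\nu_n$ on $X_n$, lift it to a probability measure on $\cJ_n$, let $\sigma_n$ be the resulting Jensen coupling, and let $\nu_{n+1}$ be the second marginal of $\sigma_n$. Then $\nu_{n+1}$ is supported on $X_{n+1}$, and
\[
\int(\psi-c_{n+1})\dd\nu_{n+1}\le\int(\psi-c_n)\dd\nu_n\,,\quad\int\check\psi\dd\nu_{n+1}\ge\int\check\psi\dd\nu_n\,.
\]
By induction, $\int(\tau-c_n)\dd\nu_n\le0$, and so $\tau=c_n$ almost everywhere with respect to $\nu_n$. Thus $\sigma_n$ is concentrated on
\[
E_n=\{\tau=c_n\}\times\{\tau=c_{n+1}\}\,.
\]
By Lemma \ref{step}, this Borel set consists of pairs of distinct points of $U(A)$.

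For each compact subset of $E_n$, there are finitely many members of $\cT$ such that every pair in the subset is separated by one of them. By regularity, there is therefore a sequence $(t_j)$ in the unit ball of $\cT$ such that, for every $n$ and for $\sigma_n$-almost every $(x,y)$, we have $t_j(x)\neq t_j(y)$ for some $j$. For such a pair, the power series $\sum_jr^j(t_j(x)-t_j(y))$ has only countably many zeros $r\in(0,1)$. By Fubini's theorem, $t=\sum_jr^jt_j$ has the required property for almost every $r\in(0,1)$.
\end{proof}

In the following result, it is important that $t$ and $(\eta_n)$ do not depend on $N$.

\begin{proposition}\label{scales}
Let $M\in\N$. Then there are $t\in\cT$ and numbers $\eta_n>0$ $(n\ge0)$ with the following property. For each $N\in\N$, there are closed sets $G_0,\dots,G_N\subseteq X$, with $x_0\in G_0$, such that, whenever $0\le n<N$ and $x\in G_n$, there is a bounded, lower semicontinuous function $\psi:X\to[0,\infty)$ satisfying:
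\begin{enumerate}
\item[(i)] $\check\psi(x)\le1$;
\item[(ii)] $\psi(y)\ge2M$ whenever $|t(y)-t(x)|<\eta_n$;
\item[(iii)] $y\in G_{n+1}$ whenever $\check\psi(y)\le M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\nu_n$, $\sigma_n$, and $t$ from Lemma \ref{chain}. Choose $\eta_n>0$ so small that the open set $W_n=\{(x,y):|t(x)-t(y)|<2\eta_n\}$ satisfies
\[
\sigma_n(W_n)\le(2M)^{-n-2}\,.
\]

Fix $N$. We define non-negative log-envelope functions $u_N,\dots,u_0$ by descending induction. Set $u_N=0$. Given $u_{n+1}$, set
\[
\psi_{n,s}=Mu_{n+1}+2M\chi_{\{|t-s|<\eta_n\}}\quad(s\in\R)\,,\qquad u_n=\sup_{s\in\R}\check\psi_{n,s}\,,
\]
where $\chi_E$ is the characteristic function of $E$.

We \emph{claim} that
\begin{equation}\label{recursion}
u_n(x)\le\int\bigl(Mu_{n+1}(y)+2M\chi_{W_n}(x,y)\bigr)\dd\mu(y)\quad((x,\mu)\in\cJ)\,.
\end{equation}
Indeed, take $s\in\R$. If $|t(x)-s|\ge\eta_n$, then \eqref{submean} gives
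\[
\check\psi_{n,s}(x)\le\psi_{n,s}(x)=Mu_{n+1}(x)\le M\int u_{n+1}\dd\mu\,.
\]
If $|t(x)-s|<\eta_n$, then $\psi_{n,s}(y)$ is bounded by the integrand in \eqref{recursion}, and $\check\psi_{n,s}(x)\le\int\psi_{n,s}\dd\mu$, again by \eqref{submean}. This proves the claim.

It follows from \eqref{coupling} and \eqref{recursion} that
\[
\int u_n\dd\nu_n\le M\int u_{n+1}\dd\nu_{n+1}+(2M)^{-n-1}\,,
\]
and hence $u_0(x_0)\le\sum_{n=0}^{N-1}M^n(2M)^{-n-1}\le1$.

Set $G_n=\{u_n\le1\}$. For $n<N$ and $x\in G_n$, take $\psi=\psi_{n,t(x)}$. Clauses (i) and (ii) are clear. Since $Mu_{n+1}$ is a log-envelope function below $\psi$, we have $Mu_{n+1}\le\check\psi$, and this gives (iii).
\end{proof}

\section{Naturality of larger algebras}
\noindent
We are now in a position to construct the function described in the introduction. We shall use the rectangle
\[
Q=\{\alpha+\ii\beta:\alpha\in[-1,1],\ \beta\in[-1/4,1/4]\}\,.
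\]
Each term of the series will reduce an error in the direction of the long side of a copy of $Q$, while hardly changing the error in the other direction. For this we use the familiar fact that a small multiple of the logarithm is almost real on a right half-plane.

\begin{theorem}\label{construction}
Let $A$ be a natural uniform algebra on a compact space $X$, let $x_0\in U(A)$, and let $\cT$ be a closed linear subspace of $C_\R(X)$ that separates the points of $U(A)$. Then there are $t\in\cT$ and $\lambda_n>0$ $(n\ge0)$ such that, for
\begin{equation}\label{series}
f=\sum_{n=0}^\infty(\ii/2)^n\cos(\lambda_nt)\,,
\end{equation}
every $A$-pseudoconvex set that contains $\gr f$ also contains $\{x_0\}\times Q$.
\end{theorem}

\begin{proof}
Fix an integer $M\ge2\e^{32}$, and take $t$ and $(\eta_n)$ from Proposition \ref{scales}. Choose the numbers $\lambda_n$ successively so that
\[
\lambda_n>2\pi/\eta_n\,,\quad\lambda_n\ge2^{n+5}\pi\sum_{k<n}\lambda_k\,.
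\]
Set $f_n=\sum_{k<n}(\ii/2)^k\cos(\lambda_kt)$, so that $f_0=0$. Then
\begin{equation}\label{oscillation}
2^n|f_n(x)-f_n(y)|\le1/16\quad\text{whenever}\quad|t(x)-t(y)|\le2\pi/\lambda_n\,.
\end{equation}

Let $D$ be an $A$-pseudoconvex set containing $\gr f$. By compactness, there exists $N\in\N$ such that $(x,w)\in D$ whenever $|w-f(x)|\le2^{2-N}$. For this $N$, take $G_0,\dots,G_N$ from Proposition \ref{scales}, and set
\[
T_n=\{(x,w):x\in G_n,\ w-f_n(x)\in(\ii/2)^nQ\}\quad(0\le n\le N)\,.
\]
Then $T_N\subseteq D$ and $\{x_0\}\times Q\subseteq T_0$. It is thus sufficient to suppose that $n<N$ and $T_{n+1}\subseteq D$, and to prove that $T_n\subseteq D$.

Take $(x,w)\in T_n$, say
\[
w=f_n(x)+(\ii/2)^n(\alpha+\ii\beta)\,,\quad\text{where}\quad\alpha+\ii\beta\in Q\,.
\]
Let $\psi$ be the function that Proposition \ref{scales} associates with $n$ and $x$. Choose $\eps\in\{-1,1\}$ such that the function
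\[
\rho=\eps(\cos(\lambda_nt)-\alpha)
\]
satisfies $\rho(x)\ge0$. Let $I$ be a closed interval of length $2\pi/\lambda_n$ that contains $t(x)$ and is such that $\cos(\lambda_ns)=-\eps$ at both of its endpoints $s$. Then $\rho\le2$ on $X$, and $\rho(y)\le0$ whenever $t(y)\in\partial I$. For $\re\zeta>-1$, set
\[
h(\zeta)=\frac1{16}\Log\frac{1+\zeta}2\,,\quad g(\zeta)=w+(\ii/2)^n\eps h(\zeta)\,,
\]
where $\Log$ is the principal logarithm. Define
\begin{align*}
\Sigma&=\{(y,\zeta):t(y)\in I,\ \re\zeta\ge-1/2,\ \re h(\zeta)\le\rho(y)\}\,,\\
\Sigma_0&=\{(y,\zeta):t(y)\in\Tint I,\ \re\zeta>-1/2,\ \re h(\zeta)<\rho(y)\}\,.
\end{align*}
For $(y,\zeta)\in\Sigma$, we have $|1+\zeta|\le2\e^{32}\le M$ and $|t(y)-t(x)|<\eta_n$. Hence $\Sigma$ is compact, and clause (ii) of Proposition \ref{scales} gives
\begin{equation}\label{below}
\re\zeta<M<\psi(y)\quad((y,\zeta)\in\Sigma)\,.
\end{equation}
So Proposition \ref{continuity} applies; let $L$, $L'$, and $H$ be as defined there. By clause (i) of Proposition \ref{scales}, $(x,1)\in L$, and clearly $H(x,1)=(x,w)$. It remains to check that $H(L')\subseteq T_{n+1}$.

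Take $(y,\zeta)\in L'$. By \eqref{below}, $0\le\check\psi(y)\le\re\zeta<M$, and so $y\in G_{n+1}$ by clause (iii) of Proposition \ref{scales}. Since $\re\zeta\ge0$, we have $\re h(\zeta)\ge-1/16$ and $|\im h(\zeta)|\le1/8$. Since $(y,\zeta)\notin\Sigma_0$, either $\re h(\zeta)=\rho(y)$, or else $t(y)\in\partial I$ and so $\rho(y)\le0$. In both cases,
\[
-1/16\le\re h(\zeta)-\rho(y)\le0\,.
\]
Now consider
\begin{align*}
v&=(\ii/2)^{-n}\bigl(g(\zeta)-f_{n+1}(y)\bigr)\\
&=\eps\bigl(h(\zeta)-\rho(y)\bigr)+\ii\beta+(\ii/2)^{-n}\bigl(f_n(x)-f_n(y)\bigr)\,.
\end{align*}
Using \eqref{oscillation}, we obtain
\[
|\re v|\le\frac1{16}+\frac1{16}=\frac18\,,\quad|\im v|\le\frac18+\frac14+\frac1{16}<\frac12\,.
\]
Thus $v\in(\ii/2)Q$, and so $H(y,\zeta)\in T_{n+1}$, as required.
\end{proof}

A uniform algebra on $X$ is \emph{inverse-closed} if it contains $1/b$ for each of its members $b$ that has no zeros on $X$. For $f\in C(X)$, let $A\langle f\rangle$ be the uniform closure of the set of functions
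\[
x\mapsto p(x,f(x))/q(x,f(x))\,,
\]
where $p,q\in A[w]$ and $q$ has no zeros on $\gr f$. This is an inverse-closed uniform algebra containing $[A,f]$.

\begin{corollary}\label{characters}
Let $f$ be as in Theorem {\rm\ref{construction}}. For each $w\in Q$, there is a character $\varphi_w$ on $A\langle f\rangle$ such that $\varphi_w(f)=w$ and $\varphi_w(a)=a(x_0)$ for all $a\in A$.
\end{corollary}

\begin{proof}
The set where a member of $A[w]$ is non-zero is $A$-pseudoconvex. Hence each member of $A[w]$ that vanishes at $(x_0,w)$ has a zero on $\gr f$. For $p$ and $q$ as above, it follows that $q(x_0,w)\neq0$. Set $c=p(x_0,w)/q(x_0,w)$. Then $p-cq$ has a zero on $\gr f$, and so $|c|\le|p/q|_{\gr f}$. Thus evaluation at $(x_0,w)$ gives a well-defined, contractive homomorphism on a dense subalgebra of $A\langle f\rangle$, and this extends to the required character.
\end{proof}

\begin{theorem}\label{main}
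Let $A$ be a natural uniform algebra on a compact space $X$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ has no non-trivial Jensen measures;
\item[(b)] every uniform algebra on $X$ that contains $A$ is natural;
\item[(c)] $[A,f]$ is natural for every $f\in C(X)$;
\item[(d)] every inverse-closed uniform algebra on $X$ that contains $A$ is natural.
\end{enumerate}
\end{theorem}

\begin{proof}
The argument for (a) $\Rightarrow$ (b) is well known. Let $B\supseteq A$ be a uniform algebra on $X$, and let $\varphi\in\Phi_B$. Then $\varphi|_A$ is evaluation at some $x\in X$. A Jensen measure on $X$ for $\varphi$ belongs to $J_x$, and so it is $\delta_x$. Hence $\varphi$ is evaluation at $x$.

Trivially, (b) implies (c) and (d). Suppose that (a) fails, and apply Corollary \ref{characters} with any $x_0\in U(A)$ and with $\cT=C_\R(X)$. Take $w\in Q$ with $w\neq f(x_0)$. Since $A$ separates the points of $X$, the character $\varphi_w$ is not a point evaluation on $[A,f]$ or on $A\langle f\rangle$. So both (c) and (d) fail.
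\end{proof}

\section{Graphs over compact subsets of $\C^d$}
\noindent
A compact set $X\subseteq\C^d$ is a \emph{Stein compactum} if it has a base of Stein open neighbourhoods. Polynomially convex sets are rationally convex, and rationally convex sets are Stein compacta. Following Sibony \cite{Sibony}, $X$ is \emph{$B$-regular} if each function in $C_\R(X)$ is a uniform limit of functions that are continuous and plurisubharmonic near $X$. For the boundary of a smoothly bounded, pseudoconvex domain, this is Catlin's property (P) \cite{Catlin}.

Let $X$ be a Stein compactum, and let $A$ be the closure in $C(X)$ of the algebra $O(X)$ of functions analytic near $X$. We recall three standard facts; see \cite{GamelinJ,Rossi,Sibony,Stout}. First, $A$ is natural. Second, the polynomials are dense in $A$ if $X$ is polynomially convex, and the rational functions with poles off $X$ are dense in $A$ if $X$ is rationally convex. Third, $X$ is $B$-regular if and only if $U(A)=\emptyset$.

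For the third fact, one direction follows from Lemma \ref{step}, which shows that $\check\psi=\psi$ for all $\psi\in C_\R(X)$ when $U(A)=\emptyset$. The other follows from Bremermann's theorem that a continuous, plurisubharmonic function near $X$ is a uniform limit on $X$ of finite maxima of functions $c\log|a|$, with $c>0$ and $a\in O(X)$.

\begin{theorem}\label{graphs}
Let $X$ be a compact subset of $\C^d$ with one of the following properties: it is polynomially convex; it is rationally convex; it is a Stein compactum. Then $\gr f$ has the same property for every $f\in C(X)$ if and only if $X$ is $B$-regular.
\end{theorem}

\begin{proof}
Take $A$ as above. Suppose that $X$ is not $B$-regular, and take $x_0$ and $f$ as in Theorem \ref{construction}. Let $\Omega\subseteq\C^{d+1}$ be a Stein open neighbourhood of $\gr f$, and set $D=\Omega\cap(X\times\C)$. By Taylor's theorem, the analytic functions on $\Omega$ restrict to members of $O_A(D)$, and so $D$ is $A$-pseudoconvex. Hence $\Omega$ contains $\{x_0\}\times Q$. Thus $\gr f$ is not a Stein compactum, and has none of the three properties.

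Suppose that $X$ is $B$-regular, and take $f\in C(X)$. Since $[A,f]$ is natural, for each $q\in(X\times\C)\setminus\gr f$ there exists $p\in A[w]$ with $|p|_{\gr f}<1<|p(q)|$. The coefficients of $p$ may be taken from any dense subalgebra of $A$. This proves the result in the first two cases.

In the third case, let $W$ be an open neighbourhood of $\gr f$, and take $r>|f|_X$. By compactness, there are $p_1,\dots,p_m$ as above, with coefficients in $O(X)$, such that $W$ contains each $(x,w)\in X\times\C$ for which $|w|\le r$ and $\max_j|p_j(x,w)|\le1$. For a sufficiently small Stein neighbourhood $\Omega$ of $X$, the set
\[
\{(x,w)\in\Omega\times\C:|w|<r,\ \max\nolimits_j|p_j(x,w)|<1\}
\]
is a Stein neighbourhood of $\gr f$ contained in $W$.
\end{proof}

\section{Algebras between $R(X)$ and $A(X)$}
\noindent
We now return to the question of Dales and Feinstein. When $X$ is a nowhere dense, compact plane set, we have $A(X)=C(X)$, and so the following is immediate from Proposition \ref{fine}(i) and Theorems \ref{main} and \ref{graphs}.

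\begin{corollary}\label{nowhere-dense}
Let $X$ be a nowhere dense, compact plane set. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has empty fine interior;
\item[(b)] every uniform algebra $B$ with $R(X)\subseteq B\subseteq A(X)$ is natural;
\item[(c)] $\gr f$ is rationally convex in $\C^2$ for every $f\in C(X)$.\qed
\end{enumerate}
\end{corollary}

Sets for which (a) fails are classical. We give the details for one of them.

\begin{example}\label{cheese}
Let $\D$ be the open unit disc, and set $I=[-1/2,1/2]$. Choose inductively open discs $\Delta_j$, with centres $a_j$ and radii $r_j$, whose closures are pairwise disjoint subsets of $\D\setminus I$ and whose union is dense in $\D$. By taking the radii small enough, we may arrange that
\[
\sum_{j=1}^\infty r_j<\infty\,,\quad\sum_{j=1}^\infty\frac{\log(2/\dist(a_j,I))}{\log(2/r_j)}<1\,.
\]
The Swiss cheese $Y=\overline\D\setminus\bigcup_j\Delta_j$ is nowhere dense. The function
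\[
v(z)=\sum_{j=1}^\infty\frac{\log(|z-a_j|/2)}{\log(2/r_j)}\quad(z\in\D)
\]
is subharmonic, with $v>-1$ on $I$ and $v\le-1$ on each $\Delta_j$. So $I$ lies in the fine interior of $Y$.

Thus there exists $f\in C(Y)$ such that the algebra $[R(Y),f]$, which lies between $R(Y)$ and $A(Y)$, is not natural. We may take $\cT$ in Theorem \ref{construction} to be the span of $\re Z$ and $\im Z$, so that $f$ is the series \eqref{series} with $t$ real-linear. The graph of $f$ has topological dimension one, and yet its rational hull contains the rectangle $\{0\}\times Q$.\qed
\end{example}

\begin{remark}
The abstract of \cite{Bjork} says that the condition on boundaries of neighbourhoods, quoted in our introduction, holds when the character space is one-dimensional. This is so for an arc, but it is not so for all spaces of covering dimension one. For $R(Y)$, the boundary of each small neighbourhood of $0$ meets $I$, and no point of $I$ is in the Choquet boundary.
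\end{remark}

\begin{remark}\label{Holder}
The function $f$ in Example \ref{cheese} cannot be H\"older continuous. Indeed, let $X$ be nowhere dense, and let $f$ be the restriction to $X$ of a function on $\C$ that is H\"older continuous with exponent $1/k$, where $k\in\N$. The functions $(f-f(a))^k/(Z-a)$, for $a\in\C\setminus X$, are uniformly bounded on $X$, by $C$ say. For each character $\varphi$ on $[R(X),f]$, this gives $|\varphi(f)-f(a)|^k\le C|\varphi(Z)-a|$. On letting $a\to\varphi(Z)$, we see that $[R(X),f]$ is natural.
\end{remark}

We next allow $X$ to have interior points.

\begin{definition}
Let $X$ be a compact plane set. A uniform algebra $B$ with $R(X)\subseteq B\subseteq A(X)$ is \emph{stable} if $(b-b(a))/(Z-a)\in B$ whenever $b\in B$ and $a\in\Tint X$.
\end{definition}

Both $R(X)$ and $A(X)$ are stable, and the condition is vacuous when $\Tint X=\emptyset$.

\begin{theorem}\label{plane}
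Let $X$ be a compact plane set. Then every stable uniform algebra between $R(X)$ and $A(X)$ is natural if and only if $\partial X$ has empty fine interior.

If $\partial X$ has non-empty fine interior, then there is a function $f\in A(X)$, locally constant on $\Tint X$, such that $[R(X),f]$ is not natural.
\end{theorem}

\begin{proof}
Set $K=\partial X$. Suppose first that $K$ has empty fine interior, and let $B$ be stable. Since $R_0(X)\subseteq B$, the function $\widehat Z$ maps $\Phi_B$ into $X$. By stability, a character $\varphi$ with $\varphi(Z)=a\in\Tint X$ is evaluation at $a$. Hence the compact set $L=\widehat Z^{-1}(K)$ is equal to $K\cup(\Phi_B\setminus X)$.

Each finite sum of functions $\widehat b\cdot(r\circ\widehat Z)$, with $b\in B$ and $r\in R_0(K)$, is locally a uniform limit on $L$ of members of $\widehat B$. By Lemma \ref{local}, it attains its maximum modulus over $L$ on $K$. So each $\varphi\in L$ has a Jensen measure on $K$ with respect to the uniform algebra on $L$ generated by these functions. This is a Jensen measure for $\varphi(Z)$ with respect to $R(K)$, and so it is a point mass by Proposition \ref{fine}(i). Thus $\varphi\in K$, and $B$ is natural.

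Now suppose that $K$ has a fine interior point $x_0$. Let $\cT$ be the closed subspace of $C_\R(X)$ consisting of the functions that are constant on each component of $\Tint X$. Restriction to $K$ is isometric on $\cT$, and so we may regard $\cT$ as a closed subspace of $C_\R(K)$. For $x\in U(R(K))$ and $z\in X$, let $t_x(z)$ be the Lebesgue measure of the set of $r\in[0,|z-x|]$ such that the circle with centre $x$ and radius $r$ lies in $K$. Then $t_x$ is continuous, and it is constant near each point of $X\setminus K$, so that $t_x\in\cT$. By Proposition \ref{fine}, $t_x(z)>0=t_x(x)$ for $z\neq x$. Hence $\cT$ separates the points of $U(R(K))$.

Apply Theorem \ref{construction} to $R(K)$, $x_0$, and $\cT$. The series \eqref{series} defines a function $f\in A(X)$ that is locally constant on $\Tint X$. Set
\[
B=\{b\in A(X):b|_K\in[R(K),f|_K]\}\,.
\]
This is a uniform algebra containing $[R(X),f]$, and it is stable because $1/(Z-a)\in R(K)$ for $a\in\Tint X$. For $w\in Q\setminus\{f(x_0)\}$, Corollary \ref{characters} gives a character $b\mapsto\varphi_w(b|_K)$ on $B$ that takes $Z$ to $x_0$ and $f$ to $w$. So neither $B$ nor $[R(X),f]$ is natural.
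\end{proof}

\section{The algebras $\BF$ and $\Aone(X)$}
\noindent
We recall some definitions from \cite{BF,DF}. Let $X$ be a compact plane set. A family $\paths$ of paths in $X$ is \emph{effective} if its members are rectifiable and have no constant subpaths, if it is closed under taking subpaths, and if the images of its members have dense union in $X$. For such a family, $\BF$ consists of the functions $f\in C(X)$ for which there is a (necessarily unique) function $f'\in C(X)$ with
\[
\int_\gamma f'(z)\dd z=f(\gamma^+)-f(\gamma^-)\quad(\gamma\in\paths)\,;
\]
here $\gamma^-$ and $\gamma^+$ are the initial and final points of $\gamma$. The product rule holds for these derivatives, and $\BF$ is a Banach function algebra for the norm $\|f\|=|f|_X+|f'|_X$. It contains $R_0(X)$, on which $f'$ is the usual derivative. See \cite[Lemma 5.4 and Theorems 5.5 and 5.6]{DF}.

When $\Tint X$ is dense in $X$, the algebra $\Aone(X)$ consists of the functions in $A(X)$ whose derivatives on $\Tint X$ have continuous extensions to $X$. It is equal to $\BF$ for a suitable effective family $\paths$ \cite[Theorem 7.6]{DF}. Question (4) of \cite[\S11]{DF} asks whether $\Aone(X)$ is always contained in $R(X)$, and whether it is always natural. Question (5) asks whether $\BF$ is always natural; see also \cite{CFM}.

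\begin{example}
In the notation of Example \ref{cheese}, let $X$ be obtained from $\overline\D$ by deleting the open discs with centres $a_j$ and radii $r_j/2$. Then $\Tint X$ is dense in $X$. Each point of $Y$ is an accumulation point of $(a_j)$, and so $Y\subseteq\partial X$. Thus $\partial X$ has non-empty fine interior. The function $f$ given by Theorem \ref{plane} belongs to $\Aone(X)$. It is not in $R(X)$, because $[R(X),f]$ is not natural. Hence $\Aone(X)\not\subseteq R(X)$.\qed
\end{example}

So the uniform closure of $\Aone(X)$ can have non-natural closed subalgebras that contain $R(X)$. We shall prove that $\Aone(X)$ itself is nevertheless natural.

Let $m$ denote area measure. For $\nu\in M(X)$, the Cauchy and Beurling transforms
\[
\mathcal C\nu(a)=\int\frac{{\rm d}\nu(z)}{z-a}\,,\quad\mathcal S\nu(a)=\lim_{\delta\to0}\int_{|z-a|>\delta}\frac{{\rm d}\nu(z)}{(z-a)^2}
\]
exist for almost all $a\in\C$. By the Calder\'on--Zygmund theorem (see \cite{CZ} and \cite[Chapter 20]{Mattila}), there is an absolute constant $C_0$ such that
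\begin{equation}\label{weak}
m(\{|\mathcal S\nu|>\lambda\})\le C_0\|\nu\|/\lambda\quad(\lambda>0)\,.
\end{equation}
We fix an open disc $\Delta\supseteq X$. Whenever a function $f\in C(X)$ is evaluated off $X$, we understand that it has been given a continuous extension to $\C$ with compact support.

\begin{lemma}\label{commutator}
Let $f\in C(X)$, and let $(\nu_j)$ be a weak-$*$ null sequence in $M(X)$. Then $\mathcal C\nu_j\to0$ and $\mathcal S(f\nu_j)-f\mathcal S\nu_j\to0$ in measure on $\Delta$.
\end{lemma}

\begin{proof}
We may suppose that $\|\nu_j\|\le1$ for all $j$. Let $k(z,a)$ be a kernel that is continuous for $z\neq a$, with $|z-a||k(z,a)|$ bounded. For $\delta>0$, write $k$ as the sum of a bounded, continuous kernel and a kernel that is bounded by $|k|$ and vanishes for $|z-a|\ge\delta$. The integrals of the first against $\nu_j$ tend to $0$ boundedly on $\Delta$, and those of the second have norm $O(\delta)$ in $L^1(\Delta)$, uniformly in $j$. Hence $\int k(z,\cdot)\dd\nu_j(z)\to0$ in $L^1(\Delta)$. This proves the first assertion, and also the second when $f$ is Lipschitz.

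In general, write $f=f_1+f_2$, where $f_1$ is Lipschitz and $|f_2|_\C\le\eps$. By \eqref{weak},
\[
m(\{|\mathcal S(f_2\nu_j)-f_2\mathcal S\nu_j|>\lambda\})\le4C_0\eps/\lambda\quad(j\in\N,\ \lambda>0)\,.
\]
Since $\eps>0$ is arbitrary, the result follows.
\end{proof}

\begin{proposition}\label{identity}
Let $\paths$ be an effective family of paths in $X$, let $f\in\BF$, and let $\mu\in M(X)$ annihilate $\BF$. Then
\[
\int\frac{f(z)-f(a)}{z-a}\dd\mu(z)=0\quad\text{for almost all }a\in\Delta\,.
\]
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the linear space of pairs $(\nu_0,\nu_1)\in M(X)\times M(X)$ such that
\begin{equation}\label{expression}
\mathcal C(f\nu_0)-f\mathcal C\nu_0+\mathcal C(f'\nu_1)-\mathcal S(f\nu_1)+f\mathcal S\nu_1
\end{equation}
vanishes almost everywhere on $\Delta$. By Lemma \ref{commutator}, $\mathcal M$ is weak-$*$ sequentially closed. Since $C(X)$ is separable, the Krein--\v Smulian theorem shows that $\mathcal M$ is weak-$*$ closed.

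For $\gamma\in\paths$, let $\nu_\gamma$ be the measure that represents integration along $\gamma$ with respect to ${\rm d}z$, and consider the pair
\[
P_\gamma=(\delta_{\gamma^-}-\delta_{\gamma^+},\nu_\gamma)\,.
\]
Take $a\in\Delta$ off the image of $\gamma$, and set $g=(f-f(a))/(Z-a)$ on that image. We apply the product rule to the family of subpaths of $\gamma$. It shows that the value at $a$ of \eqref{expression} for $P_\gamma$ is
\[
g(\gamma^-)-g(\gamma^+)+\int_\gamma\left(\frac{f'(z)}{z-a}-\frac{f(z)-f(a)}{(z-a)^2}\right)\dd z=0\,.
\]
The image of $\gamma$ has zero area, and so $P_\gamma\in\mathcal M$.

By definition, the subspace of $C(X)\times C(X)$ annihilated by all the pairs $P_\gamma$ is $\{(b,b'):b\in\BF\}$. The pair $(\mu,0)$ annihilates this subspace, and therefore lies in the weak-$*$ closed linear span of the $P_\gamma$. Hence $(\mu,0)\in\mathcal M$, as required.
\end{proof}

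The passage from an identity of this type to naturality is classical for $R(X)$ and $A(X)$ (compare \cite[Chapter 3]{Browder}), and it works equally well here.

\begin{theorem}
Let $X$ be a compact plane set. Then $\BF$ is natural for every effective family $\paths$ of paths in $X$. In particular, $\Aone(X)$ is natural whenever $\Tint X$ is dense in $X$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a character on $\BF$, and set $z_0=\varphi(Z)$. Then $z_0\in X$ because $R_0(X)\subseteq\BF$. Take $f\in\BF$. The product rule gives $\|f^n\|^{1/n}\to|f|_X$, and so $|\varphi(f)|\le|f|_X$. Hence $\varphi$ is represented by a probability measure $\mu$ on $X$. The measure $(Z-z_0)\mu$ annihilates $\BF$, and so Proposition \ref{identity} shows that
\[
f(a)-\varphi(f)=(a-z_0)\int\frac{f(z)-f(a)}{z-a}\dd\mu(z)
\]
for almost all $a\in\Delta$. Average this over the disc with centre $z_0$ and small radius $r$. The average of the right-hand side has modulus at most $\int k_r\dd\mu$, where
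\[
k_r(z)=\frac1{\pi r^2}\int_{|a-z_0|<r}|a-z_0|\,\frac{|f(z)-f(a)|}{|z-a|}\dd m(a)\,.
\]
We have $k_r\le4|f|_\C$. Moreover $k_r(z)\to0$ as $r\to0$: this is clear for $z\neq z_0$, and it holds for $z=z_0$ because $f$ is continuous. By dominated convergence, $\varphi(f)=f(z_0)$.
\end{proof}

\section{Open questions}
\noindent
The results above leave the following matters undecided.
\begin{enumerate}
\item Let $X$ be a compact plane set with non-empty interior such that $\partial X$ has empty fine interior. When are all the uniform algebras between $R(X)$ and $A(X)$ natural, whether or not they are stable? Is this so when $\Tint X$ is connected and dense in $X$?
\item Which moduli of continuity can the function $f$ in Example \ref{cheese} have, if the Swiss cheese may be chosen freely? H\"older moduli are excluded by Remark \ref{Holder}.
\item Are the algebras $D_\paths^{(n)}(X)$ of \cite{BF,CFM} natural for all $n\ge2$ and all effective families $\paths$? The kernels that arise in the proof of Proposition \ref{identity} are then too singular for \eqref{weak} to apply.
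\end{enumerate}

\end{document}
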